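\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}

\begin{document}

\title[Bounded $uo$-completeness]{Bounded $uo$-completeness of locally solid vector lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
M.A.~Taylor proved that a Banach lattice is (sequentially) boundedly $uo$-complete iff it is (sequentially) monotonically complete. We find the exact extent of this theorem among Hausdorff locally solid vector lattices. For sequences, it holds with no further hypothesis. For nets, it holds whenever the topology is metrizable or complete; it holds for all topologies iff there is no submeasurable cardinal, and for all locally convex ones iff there is no measurable cardinal. The counterexample rests on a construction of infinite products of Maharam submeasures. We also show that the minimal topology of a universally $\sigma$-complete vector lattice need not be sequentially complete, which answers questions of Taylor and of Aliprantis and Burkinshaw.
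\end{abstract}

\maketitle

\section{Introduction}

The larger part of this paper concerns the main theorem of \cite{T}: in a Banach lattice, all norm bounded $uo$-Cauchy nets are $uo$-convergent iff all norm bounded increasing positive nets have suprema, and likewise for sequences. Both conditions make sense for any Hausdorff locally solid topology, and we determine when they agree. For sequences they always do (Theorem~\ref{sequences}). For nets they do if the topology is metrizable or complete (Theorem~\ref{nets}), but the general answer depends on the size of the lattice. Given an infinite cardinal $\kappa$, the theorem holds in all Hausdorff locally solid vector lattices whose disjoint families have at most $\kappa$ members iff $\kappa$ is not submeasurable. For locally convex-solid topologies, the same is true with ``measurable'' in place of ``submeasurable'' (Theorem~\ref{exact}).

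The hard step is to turn a submeasurable cardinal into a counterexample. This calls for an infinite product of copies of a Maharam submeasure, satisfying a Fubini inequality. Since Maharam submeasures need not be equivalent to measures \cite{Tal}, product measures do not suffice. We build the product in Section~\ref{products} by adapting the method of thin sets of J.W.~Roberts \cite{R} and M.~Talagrand \cite{Tal}.

The last section turns to minimal topologies. Their completeness was characterized in \cite{T}, where three questions on sequential completeness were left open, one of them going back to \cite{AB78}. A single example, obtained in ZFC from a theorem of D.~Blackwell \cite{Bl}, answers all three in the negative.

\subsection{Notation}
Vector lattices are Archimedean, and unexplained terminology follows \cite{AB03}. A net $(x_\alpha)$ in $X$ \term{uo-converges} to $x$ if $|x_\alpha-x|\wedge u$ is order null for each $u\in X_+$, and it is \term{uo-Cauchy} if $(x_\alpha-x_\beta)$ is $uo$-null. A locally solid vector lattice $(X,\tau)$ is \term{boundedly uo-complete} if its $\tau$-bounded $uo$-Cauchy nets $uo$-converge. It is \term{Levi}, or monotonically complete, if its $\tau$-bounded increasing positive nets have suprema. Restricting to sequences gives \term{sequentially boundedly uo-complete} and \term{$\sigma$-Levi}. An increasing positive net is \term{laterally increasing} if $(x_\beta-x_\alpha)\wedge x_\alpha=0$ for $\alpha\le\beta$.

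Every locally solid topology is generated by Riesz pseudonorms, and solid hulls and closures of bounded sets are bounded. The lattice $X$ is order dense, hence regular, in its universal completion $X^u$, and is an ideal there if it is order complete. We use three further facts.
\begin{itemize}
\item[(F1)] A net in a regular sublattice is $uo$-null there iff it is $uo$-null in the whole lattice \cite[Theorem 3.2]{GTX}, and $uo$-Cauchy nets in a universally complete vector lattice $uo$-converge \cite{Az}. Thus a net in $X$ is $uo$-Cauchy iff it $uo$-converges in $X^u$. For an increasing net, this means that it is order bounded in $X^u$.
\item[(F2)] An increasing net $(x_\alpha)$ in $X_+$ that is not order bounded in $X^u$ is not dominable \cite[Theorem 7.37]{AB03}; that is, there is $0<u\in X$ with $x_\alpha\wedge nu\uparrow nu$ for every $n\in\N$.
\item[(F3)] Laterally increasing nets in $X_+$ have suprema in $X^u$ \cite[Proposition 2.2]{AW97}.
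\end{itemize}

A \term{submeasure} on a Boolean algebra is a monotone subadditive function into $[0,\infty)$ that vanishes at $0$. It is \term{exhaustive} if it tends to $0$ along disjoint sequences, and \term{Maharam} if it tends to $0$ along sequences decreasing to $0$. A Maharam submeasure on a $\sigma$-complete algebra is exhaustive. A set $K$, or its cardinal, is \term{submeasurable} if $\mathcal P(K)$ carries a non-zero Maharam submeasure that vanishes on singletons (cf.\ \cite{BH}). It is \term{measurable}, in the sense of Ulam, if it carries a countably complete non-principal ultrafilter. Both properties pass to larger sets, and countable sets have neither.

\section{Boundedly uo-complete locally solid vector lattices}

In this section $(X,\tau)$ is a Hausdorff locally solid vector lattice. Bounded $uo$-completeness was identified with the Levi property in \cite[Proposition 3.1]{GLX} for Banach lattices with separating order continuous dual. Taylor \cite{T} did this for all Banach lattices, using the lateral description of Levi norms in \cite{AW97}, and also for minimal topologies. Recently, E.~Bilokopytov \cite[Section 5]{Bi} unified the arguments of \cite{AW97} and \cite{T} in the setting of normed lattices and made them quantitative. We study the unrestricted problem:

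\begin{question}\label{main question}
Is a Hausdorff locally solid vector lattice boundedly $uo$-complete iff it is Levi?
\end{question}

We begin with what holds in every case. The implication (i)$\Rightarrow$(ii) below is \cite[Proposition 12]{AG}, and the lateral condition follows \cite{AW97} and \cite{Bi}.

\begin{proposition}\label{basic}
TFAE:
\begin{enumerate}
\item $X$ is boundedly $uo$-complete;
\item Every $\tau$-bounded increasing net in $X_+$ that is order bounded in $X^u$ has a supremum in $X$;
\item $X$ is order complete, and $\tau$-bounded laterally increasing nets in $X_+$ have suprema.
\end{enumerate}
The same holds for sequences, with $\sigma$-order completeness in \textup{(iii)}. In particular, the \textup{(}$\sigma$-\textup{)}Levi property implies \textup{(}sequential\textup{)} bounded $uo$-completeness.
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii) follows from (F1), since the $uo$-limit of an increasing net is its supremum. (ii)$\Rightarrow$(iii) follows from (F3), since order bounded sets are $\tau$-bounded.

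(iii)$\Rightarrow$(ii): Let $(x_\alpha)\subseteq X_+$ be $\tau$-bounded with $x_\alpha\uparrow x$ in $X^u$. Put $w_\alpha=(2x_\alpha-x)^+$ and $z_\alpha=P_{w_\alpha}x$, where $P_w$ is the projection onto the band generated by $w$. The net $(z_\alpha)$ is laterally increasing, and $w_\alpha\le z_\alpha\le 2x_\alpha\wedge x$. As $w_\alpha\uparrow x$, also $z_\alpha\uparrow x$. So it suffices to see that $z_\alpha\in X$. For nets, this holds because $X$ is an ideal of $X^u$. For sequences, $x\wedge y=\sup_n x_n\wedge y\in X$ for all $y\in X_+$. Hence $w_n=2x_n-x\wedge 2x_n\in X$, and $z_n=\sup_k x\wedge kw_n$ is the supremum of a sequence in $X$ bounded by $2x_n$.

(ii)$\Rightarrow$(i): Let $(x_\alpha)$ be $\tau$-bounded and $uo$-Cauchy, with $uo$-limit $x\in X^u$. Treating positive and negative parts separately, we may assume $x_\alpha\ge0$. By (iii), $y_\alpha=\inf_{\beta\ge\alpha}x_\beta$ exists in $X$. For $v\in X^u_+$, the net $(x_\alpha\wedge v)$ order converges to $x\wedge v$, so $y_\alpha\wedge v\uparrow x\wedge v$. Taking $v=y_\beta$ gives $y_\beta\le x$, and then $v=x$ gives $y_\alpha\uparrow x$. Since $0\le y_\alpha\le x_\alpha$, (ii) yields $x\in X$.
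\end{proof}

We next isolate the only possible obstruction to the Levi property. For a set $I$, we write $(\one_F)$ for the net in $\R^I$ indexed by the finite sets $F\subseteq I$.

\begin{lemma}\label{obstruction}
If $X$ is boundedly $uo$-complete but not Levi, there are a set $I$ and an injective lattice homomorphism $T\colon\R^I\to X$ such that $(T\one_F)$ is not $\tau$-convergent. If $X$ is sequentially boundedly $uo$-complete but not $\sigma$-Levi, the same holds with $I$ countable.
\end{lemma}

\begin{proof}
By Proposition~\ref{basic}, some $\tau$-bounded increasing net (respectively, sequence) $(x_\alpha)$ in $X_+$ is not order bounded in $X^u$. Take $u$ as in (F2), and let $S$ be the solid hull of $\{x_\alpha\}$ in $X$. As $\overline S$ is bounded and $\tau$ is Hausdorff, $nu\notin\overline S$ for some $n$. The elements $q_\alpha=P_{(x_\alpha-nu)^+}u$ are components of $u$ in $X$, and $nq_\alpha\le x_\alpha$. Moreover $q_\alpha\uparrow u$, because
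\[
q_\alpha\ge (x_\alpha-nu)^+\wedge u=\bigl(x_\alpha\wedge(n+1)u-nu\bigr)^+\uparrow u .
\]
For nets, let $(p_i)_{i\in I}$ be a maximal disjoint family of non-zero components of $u$, each lying below some $q_\alpha$. For sequences, let $(p_i)_{i\in I}$ consist of the non-zero terms of $q_1,q_2-q_1,q_3-q_2,\dots$. In both cases $\sup_i p_i=u$.

The formula $T\lambda=\sup_i\lambda_ip_i$, for $\lambda\in\R^I_+$, defines an injective lattice homomorphism $T\colon\R^I\to X^u$. Let $\lambda\ge0$ and $y=T\lambda$. Each $x_\alpha\wedge y=\sup_i x_\alpha\wedge\lambda_ip_i$ lies in $X$, by ($\sigma$-)order completeness. Since $y$ is in the band generated by $u$, (F2) gives $x_\alpha\wedge y\uparrow y$. So $y\in X$ by Proposition~\ref{basic}(ii).

Finally, $nT\one_F\in S$ for all finite $F$. A $\tau$-limit of $(T\one_F)$ would equal its supremum $u$, and this would put $nu$ in $\overline S$.
\end{proof}

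The following lemma is an argument of a classical type; compare \cite{F75} and \cite[Theorem 7.49]{AB03}.

\begin{lemma}\label{RI}
Let $\rho$ be a Riesz pseudonorm on $\R^I$. Then the set $J=\{i:\rho(\one_{\{i\}})>0\}$ is countable and $(\one_F)$ is $\rho$-Cauchy. If $\rho(\one-\one_F)\not\to0$, then $I$ is submeasurable; if in addition $\rho$ is a seminorm, then $I$ is measurable.
\end{lemma}

\begin{proof}
Put $\nu(S)=\rho(\one_S)$. If $S_k\downarrow\emptyset$, then $v=\sum_k\one_{S_k}$ belongs to $\R^I$ and $\nu(S_k)\le\rho(v/k)\to0$. So $\nu$ is a Maharam submeasure. By exhaustivity $J$ is countable, and therefore $\nu(J\setminus F)\to0$. As finite subsets of $I\setminus J$ are null, $(\one_F)$ is Cauchy. If $\nu(I\setminus F)\not\to0$, then $\nu(I\setminus J)>0$, and $S\mapsto\nu(S\setminus J)$ shows that $I$ is submeasurable.

Suppose also that $\rho$ is a seminorm. There is no disjoint sequence of non-null sets $D_k$, since $\sum_k k\nu(D_k)^{-1}\one_{D_k}$ would have seminorm at least $k$ for all $k$. Hence some non-null $D\subseteq I\setminus J$ cannot be divided into two non-null sets. Then $\{S:\nu(S\cap D)>0\}$ is a countably complete non-principal ultrafilter.
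\end{proof}

The sequential form of Taylor's theorem now holds in full generality:

\begin{theorem}\label{sequences}
Let $(X,\tau)$ be a Hausdorff locally solid vector lattice. TFAE:
\begin{enumerate}
\item $X$ is $\sigma$-Levi;
\item $X$ is sequentially boundedly $uo$-complete;
\item Increasing $\tau$-bounded $uo$-Cauchy sequences in $X_+$ have suprema;
\item $X$ is $\sigma$-order complete, and $\tau$-bounded laterally increasing sequences in $X_+$ have suprema.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{basic} and (F1), only (ii)$\Rightarrow$(i) remains. If it failed, Lemma~\ref{obstruction} would give $T\colon\R^I\to X$ with $I$ countable. Lemma~\ref{RI}, applied to $\rho\circ T$ for each continuous Riesz pseudonorm $\rho$, shows that $T\one_F\to T\one$. This is a contradiction.
\end{proof}

\begin{theorem}\label{nets}
Let $(X,\tau)$ be a Hausdorff locally solid vector lattice satisfying one of the following conditions:
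\begin{itemize}
\item[(a)] $\tau$ is metrizable;
\item[(b)] order intervals are $\tau$-complete \textup{(}for instance, $\tau$ is complete\textup{)};
\item[(c)] no disjoint subset of $X$ is submeasurable;
\item[(d)] $\tau$ is locally convex, and no disjoint subset of $X$ is measurable.
\end{itemize}
Then $X$ is boundedly $uo$-complete iff it is Levi.
\end{theorem}

\begin{proof}
Suppose that $X$ is boundedly $uo$-complete but not Levi. Take $T$ from Lemma~\ref{obstruction}, and apply Lemma~\ref{RI} to $\rho\circ T$, where $\rho$ runs over Riesz pseudonorms generating $\tau$. The net $(T\one_F)$ is Cauchy, order bounded and not convergent, so (b) fails. Since $\rho(T(\one-\one_F))\not\to0$ for some $\rho$, the set $I$ is submeasurable. As the vectors $T\one_{\{i\}}$ are disjoint and non-zero, (c) fails. If $\tau$ is locally convex, we may use Riesz seminorms, so (d) fails. If $\tau$ were metrizable, countably many $\rho$ would suffice, and $I$ would be the union of the corresponding countable sets $J$. But submeasurable sets are uncountable.
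\end{proof}

The next two sections show that (c) and (d) are sharp.

\section{Products of Maharam submeasures}\label{products}

In this section $\nu$ is a Maharam submeasure on $\mathcal P(K)$, normalized so that $\nu(K)=16$. Coordinates are numbered from $0$, and $sv$ is the concatenation of the sequences $s$ and $v$. If $E$ is a set of sequences and $s\in K^m$, the \term{section} of $E$ over $s$ is $E/s=\{v:sv\in E\}$. For $S\subseteq K^m$, let $[S]$ be the set of $x\in K^\omega$ whose first $m$ coordinates form an element of $S$. These sets form an algebra $\cC_m$, and we put $\cC=\bigcup_m\cC_m$.

\begin{theorem}\label{product}
There is an exhaustive submeasure $\theta$ on $\cC$ such that:
\begin{enumerate}
\item $\theta(K^\omega)=16$;
\item $\theta([Z])\le\nu(Z)$ for all $Z\subseteq K$;
\item $\theta(E)\le 40\sup_{s\in K^m}\theta(E/s)$ for all $E\in\cC$ and all $m$.
\end{enumerate}
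\end{theorem}

Thin sets, their slowly varying prices, and their use in proving exhaustivity come from \cite{R} and \cite{Tal}, where the coordinates are finite sets. To allow arbitrary coordinates and obtain (iii), we add the sets (P2) below and argue by recursion on the number of coordinates.

Let $\varphi_0(\emptyset)=0$ and $\varphi_0(K^0)=\infty$, where $K^0$ consists of the empty sequence. Suppose that $n\ge1$ and that $\varphi_j$ has been defined on $\mathcal P(K^j)$ for $j<n$. A \term{piece} in $K^n$ is a set $A\subseteq K^n$ together with data of one of three kinds.
\begin{itemize}
\item[(P1)] $A=Z\times K^{n-1}$ with $Z\subseteq K$. Its price is $\nu(Z)$.
\item[(P2)] There are a \term{time} $1\le m<n$ and $t>0$ with $\varphi_{n-m}(A/s)<t$ for all $s\in K^m$. Its price is $40t$.
\item[(P3)] $A$ is \term{thin of order} $k\ge1$: there are $3^k$ disjoint non-empty integer intervals in $[0,n)$, called \term{blocks}, with the following property. For each block $[a,b)$ and each $s\in K^a$, there is a \term{hole} $H\subseteq K^{b-a}$ such that $\varphi_{b-a}(H)\ge1$ and $A/sv=\emptyset$ for all $v\in H$. Its price is $64/k$.
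\end{itemize}
Blocks have length less than $n$, so this is well defined. Let $\varphi_n(E)$ be the infimum of the total prices of finite covers of $E$ by pieces. Then $\varphi_n$ is a submeasure with $\varphi_n(K^n)\le16$, and by (P2),
\begin{equation}\label{fubini}
\varphi_n(E)\le40\sup_{s\in K^m}\varphi_{n-m}(E/s)\qquad(0\le m\le n).
\end{equation}
By induction on $n$, if $A$ is a piece then $A\times K$ is a piece of the same price, and so
\begin{equation}\label{monotone}
\varphi_{n+1}(E\times K)\le\varphi_n(E).
\end{equation}
Also, each $\varphi_n$ with $n\ge1$ is Maharam. Indeed, let $E_i\downarrow\emptyset$ and $\varepsilon>0$. By induction, the sets $Z_i=\{\xi\in K:\varphi_{n-1}(E_i/\xi)>\varepsilon\}$ decrease to $\emptyset$, and $\varphi_n(E_i)\le\nu(Z_i)+40\varepsilon$ by \eqref{fubini}.

A \term{window} is an interval $W=[a,b)$ with $0\le a<b\le n$. We say that $E\subseteq K^n$ is \term{$(\alpha,\beta,\gamma)$-split} by $W$ if there are $L\subseteq K^a$, $M\subseteq K^b$ and $R\subseteq K^n$ such that
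\[
E\subseteq (L\times K^{n-a})\cup(M\times K^{n-b})\cup R
\]
and, for all $s\in K^a$ and $v\in K^{b-a}$,
\[
\varphi_a(L)\le\alpha,\qquad\varphi_{b-a}(M/s)\le\beta,\qquad\varphi_{n-b}(R/sv)\le\gamma .
\]
The parameters add under finite unions. A piece \term{occupies} $W$ if it is of kind (P1) and $a=0$, or of kind (P2) with time in $W$, or thin of order $k$ with at least $3^{k-1}$ blocks contained in $W$. Thus a piece occupies at most three members of any disjoint family of windows.

Put $f(t)=t+t^2/32$. This function is increasing and superadditive on $[0,\infty)$, so $40f(t)\le f(40t)$. Moreover, $64/(k-1)\le f(64/k)$ for $k\ge2$.

\begin{lemma}\label{split}
Let $W$ be a window in $[0,n)$.
\begin{enumerate}
\item A piece of price $p\le16$ is $(f(p),f(p),f(p))$-split by $W$. If it does not occupy $W$, it is $(f(p),f(p)/40,f(p))$-split by $W$.
\item If $\varphi_n(E)<t\le16$, then $E$ is $(f(t),f(t),f(t))$-split by $W$.
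\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$. Part (ii) follows from (i) by superadditivity. For (i), let $A$ be the piece and $W=[a,b)$. Any of $L,M,R$ that is not specified below is empty.

If $A=Z\times K^{n-1}$, take $M=Z\times K^{b-1}$ when $a=0$, and $L=Z\times K^{a-1}$ otherwise.

Let $A$ be thin of order $k$, so that $k\ge4$. If $A$ occupies $W$, let $M$ be its projection to $K^b$. Each section of $M$ over $K^a$ is thin of order $k-1$, and so has submeasure at most $f(p)$. Otherwise, at most $3^{k-1}-1$ blocks lie in $W$, and at most two blocks lie in none of $[0,a)$, $W$, $[b,n)$. Hence $[0,a)$ or $[b,n)$ contains $3^{k-1}$ blocks. In the first case, the projection $L$ of $A$ to $K^a$ is thin of order $k-1$. In the second, so is each section of $R=A$ over $K^b$.

Let $A$ be of kind (P2), with time $m$ and $p=40t$. If $m\ge b$, take $R=A$ and use \eqref{fubini}. If $m<b$, apply (ii) in $K^{n-m}$ to each $A/s$, $s\in K^m$, with the window $[\max(a-m,0),\,b-m)$. This gives sets $L_s,M_s,R_s$. Let $M$ and $R$ have sections $M_s$ and $R_s$ over $s$. The sections of $R$ over $K^b$ have submeasure at most $f(t)$. There are two cases.
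\begin{itemize}
\item If $m<a$, let $L$ have sections $L_s$. Then $\varphi_a(L)\le40f(t)\le f(p)$ by \eqref{fubini}, and the sections of $M$ over $K^a$ have submeasure at most $f(t)\le f(p)/40$.
\item If $a\le m<b$, then $A$ occupies $W$. Each $L_s$ is empty because $\varphi_0(K^0)=\infty$. By \eqref{fubini}, the sections of $M$ over $K^a$ have submeasure at most $40f(t)\le f(p)$.\qedhere
\end{itemize}
\end{proof}

Consider finitely many pieces with prices $p_j\le16$, and let $\sigma=\sum_jf(p_j)$. Given $N$ disjoint windows, Lemma~\ref{split}(i) and averaging over the windows show that, for one of them,
\begin{equation}\label{average}
\text{the union of the pieces is }\Bigl(\sigma,\ \sigma\bigl(\tfrac3N+\tfrac1{40}\bigr),\ \sigma\Bigr)\text{-split.}
\end{equation}

\begin{lemma}\label{nonzero}
$\varphi_n(K^n)\ge16$ for all $n$.
\end{lemma}

\begin{proof}
Let $n\ge1$, and assume the claim for smaller values. Suppose that $K^n$ is covered by pieces $A_1,\dots,A_l$ with prices $p_1,\dots,p_l$ of sum $c<16$, the largest being $p=p_1$. Then
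\[
\sigma:=\sum_{j>1}f(p_j)\le(c-p)\Bigl(1+\frac p{32}\Bigr)\le c-\frac p2<16 .
\]

Suppose that $A_1$ is of kind (P1). As $\nu(K)>c$, some $\xi\in K$ satisfies $A_j/\xi=\emptyset$ for all pieces of kind (P1). Every other piece has $\varphi_{n-1}(A_j/\xi)\le f(p_j)$. For kind (P2) this follows from \eqref{fubini}, while the section over $\xi$ of a thin set of order $k$ is thin of order $k-1$. Hence $\varphi_{n-1}(K^{n-1})\le\sigma$, a contradiction.

Suppose that $A_1$ is of kind (P2), with time $m$. It is $(0,p/40,0)$-split by $[m,n)$, so $K^n$ is $(\sigma,\sigma+p/40,\sigma)$-split by this window. All three parameters are less than $16$, and $R=\emptyset$. By the inductive hypothesis, there are $s\in K^m\setminus L$ and $v\in K^{n-m}\setminus(M/s)$. The point $sv$ is not covered, a contradiction.

Suppose that $A_1$ is thin of order $k$; then $k\ge5$. By \eqref{average}, one of its blocks $[a,b)$ splits $\bigcup_{j>1}A_j$ with parameters $(\sigma,\beta,\sigma)$, where $\beta\le16(\frac1{81}+\frac1{40})<1$. By the inductive hypothesis, there is $s\in K^a\setminus L$. Let $H$ be the hole of $A_1$ for this block and this $s$. Since $\varphi_{b-a}(H)\ge1>\beta$, there is $v\in H\setminus(M/s)$. By the inductive hypothesis again, there is $w\in K^{n-b}\setminus(R/sv)$. The point $svw$ lies in no $A_j$, a contradiction.
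\end{proof}

For $S\subseteq K^m$, define
\[
\theta([S])=\lim_{n\to\infty}\varphi_n(S\times K^{n-m}).
\]
By \eqref{monotone} the limit exists and is at most $\varphi_m(S)$. So $\theta$ is a submeasure on $\cC$, it is Maharam on each $\cC_m$, and it satisfies (i) and (ii) of Theorem~\ref{product}. In particular,
\begin{equation}\label{egorov}
\lim_{N\to\infty}\theta([\{s:r(s)>N\}])=0\quad\text{for every }r\colon K^m\to\N .
\end{equation}
To prove (iii), let $E=[S]$ with $S\subseteq K^l$ and $l\ge m$, and let $t>\sup_{s\in K^m}\theta(E/s)$. For each $s$, choose $r(s)\ge l$ such that $\varphi_{N-m}((S/s)\times K^{N-l})<t$ for $N\ge r(s)$. By \eqref{fubini}, $\theta(E)\le\theta([\{s:r(s)>N\}])+40t$ for $N\ge l$. Now apply \eqref{egorov}.

It remains to prove exhaustivity. Given an increasing sequence $(G_q)$ in $\cC$, write $g(s)=\sup_q\theta(G_q/s)$ for each finite sequence $s$.

\begin{lemma}\label{contraction}
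If $0<t\le1$ and $\theta(G_q)\le t$ for all $q$, then
\[
\theta([\{s\in K^m:g(s)>t/10\}])\le2t\quad\text{for all large }m.
\]
\end{lemma}

\begin{proof}
Suppose not. Since $\theta$ is Maharam on each $\cC_a$, for infinitely many $a$ there is $q(a)$ such that
\[
D_a=\{s\in K^a:\theta(G_{q(a)}/s)>t/10\}\quad\text{satisfies}\quad\theta([D_a])>2t .
\]
Choose $120$ disjoint intervals $[a,b)$, each starting at such an $a$ and having $G_{q(a)}\in\cC_b$. Let $q$ exceed these $q(a)$. Choose $n$ exceeding these $b$, and so large that $G_q=[S]$ with $S\subseteq K^n$ and $\varphi_n(S)<3t/2$. As $f(3t/2)\le2t$ and $\frac3{120}+\frac1{40}=\frac1{20}$, \eqref{average} shows that $S$ is $(2t,t/10,2t)$-split by one of the chosen intervals $[a,b)$.

Write $G_{q(a)}=[S']$ with $S'\subseteq K^b$. Let $s\in K^a\setminus L$ and $v\in S'/s$. By Lemma~\ref{nonzero}, there is $w\in K^{n-b}\setminus(R/sv)$. Since $svw\in S$, we must have $sv\in M$. Thus $S'/s\subseteq M/s$, and $\theta(G_{q(a)}/s)\le t/10$. This proves $D_a\subseteq L$, so $\theta([D_a])\le2t$, a contradiction.
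\end{proof}

\begin{lemma}\label{hole}
If $(E_i)$ is a disjoint sequence in $\cC$ and $\eta>0$, there is $H\in\cC$ such that $\theta(H)\ge1$ and $\theta(E_i\cap H)\le\eta$ for all large $i$.
\end{lemma}

\begin{proof}
Let $G_q=E_1\cup\dots\cup E_q$. If $\theta(G_q)\ge1$ for some $q$, take $H=G_q$. Otherwise, we choose $m_1<m_2<\cdots$ so that the sets $S_j=\{s\in K^{m_j}:g(s)>10^{-j}\}$ satisfy
\[
\theta([S_1])\le2,\qquad\theta([S_{j+1}])\le\theta([S_j])+81\cdot10^{-j}.
\]
Lemma~\ref{contraction} with $t=1$ gives $m_1$. Given $m_j$ and $s\in K^{m_j}\setminus S_j$, the same lemma applied to $(G_q/s)_q$ gives $r(s)$ such that
\[
\theta([\{v\in K^N:g(sv)>10^{-j-1}\}])\le2\cdot10^{-j}\qquad(N\ge r(s)).
\]
By \eqref{egorov}, there is $N\ge1$ such that $D=\{s\notin S_j:r(s)>N\}$ has $\theta([D])\le10^{-j}$. Put $m_{j+1}=m_j+N$. By Theorem~\ref{product}(iii), $\theta([S_{j+1}]\setminus[S_j\cup D])\le80\cdot10^{-j}$, which completes the step.

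It follows that $\theta([S_j])\le11$ for all $j$. Thus $H=K^\omega\setminus[S_j]$ has $\theta(H)\ge5$. By (iii), $\theta(G_q\cap H)\le40\cdot10^{-j}$ for all $q$, and this is at most $\eta$ if $j$ is large.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{product}]
Let $(E_i)$ be disjoint and $\varepsilon>0$. Choose $k$ with $64/k\le\varepsilon$, and put $\eta=3^{-k}\varepsilon/41$.

We claim that for each $a\ge0$ there are $b>a$ and $Y\subseteq K^b$ such that $\varphi_{b-a}(Y/s)\ge1$ for all $s\in K^a$, and $\theta(E_i\cap[Y])\le41\eta$ for all large $i$. For $s\in K^a$, Lemma~\ref{hole} gives $r(s)$ and $H_s\in\cC_{r(s)}$ with $\theta(H_s)\ge1$ and $\theta((E_i/s)\cap H_s)\le\eta$ for $i\ge r(s)$. Choose $N\ge1$ such that $D=\{s:r(s)>N\}$ has $\theta([D])\le\eta$, and let $b=a+N$. Define $Y$ by $[Y/s]=H_s$ for $s\notin D$, and $Y/s=K^N$ for $s\in D$. Then $\varphi_N(Y/s)\ge\theta([Y/s])\ge1$. By (iii), $\theta(E_i\cap[Y])\le\eta+40\eta$ for $i\ge N$. This proves the claim.

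Apply the claim $3^k$ times, each time starting from the previous $b$. We obtain disjoint intervals and sets $Y_1,\dots,Y_{3^k}$. The complement of $\bigcup_j[Y_j]$ has the form $[A]$, where $A$ is thin of order $k$ with these intervals as blocks. Hence, for all large $i$,
\[
\theta(E_i)\le\frac{64}k+3^k\cdot41\eta\le2\varepsilon .\qedhere
\]
\end{proof}

\section{Universally complete vector lattices that are not Levi}

By (F1), a universally complete vector lattice is boundedly $uo$-complete for every locally solid topology. So we look for such a lattice with a Hausdorff topology that is not Levi. The relevance of measurable cardinals to topologies on these lattices was recognized by D.H.~Fremlin \cite{F75} and by G.~Buskes and I.~Labuda \cite{BL88}, who clarified the status of two problems from \cite{AB77}; see the account in \cite{MTT}. Variants of the Levi property are also studied in \cite{BL88}. Our aim is to find the exact threshold for Question~\ref{main question}.

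When $\fA=\{0,1\}$, the algebra $\fB$ in the next proof is a familiar one: it is that of Prikry's tree forcing, or of the space of finite sequences topologized by an ultrafilter.

\begin{proposition}\label{tree}
Let $K$ be an infinite set, and let $\fA\ne\{0\}$ be a complete Boolean algebra with a strictly positive Maharam submeasure $\theta$. Let $\pi\colon\fA^K\to\fA$ be a Boolean homomorphism that preserves countable suprema and vanishes on elements with a single non-zero coordinate. Then there is a universally complete vector lattice $X$, whose disjoint subsets have cardinality at most $|K|$, with a Hausdorff locally solid topology $\tau$ that is not Levi. If $\fA=\{0,1\}$, then $\tau$ is locally convex.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the set of finite sequences in $K$, and let $|s|$ denote the length of $s$. Define $\Pi\colon\fA^\Sigma\to\fA^\Sigma$ by $(\Pi b)_s=\pi((b_{s\xi})_{\xi\in K})$. This is a Boolean homomorphism preserving countable suprema. Hence $\fB=\{b:\Pi b=b\}$ is a subalgebra of $\fA^\Sigma$ closed under countable suprema, and each $\theta_s(b)=\theta(b_s)$ is a Maharam submeasure on $\fB$.

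The algebra $\fB$ is complete. Indeed, let $d$ be the supremum in $\fA^\Sigma$ of a subset of $\fB$. Then $\Pi d\ge d$, so $\sup_n\Pi^nd$ lies in $\fB$. It is below every element of $\fB$ that dominates $d$, and so it is the required supremum.

Let $Q$ be the Stone space of $\fB$, and let $X=C^\infty(Q)$, which is universally complete. Identify $\fB$ with the components of $\one$. For $x\in X$ and $\varepsilon>0$, let $b(x,\varepsilon)\in\fB$ be the closure of $\{|x|>\varepsilon\}$. It increases with $|x|$, and
\[
b(x+y,\varepsilon+\delta)\le b(x,\varepsilon)\vee b(y,\delta),\qquad b(x,n)\downarrow0 .
\]
Therefore
\[
\rho_s(x)=\inf_{\varepsilon>0}\bigl(\varepsilon+\theta_s(b(x,\varepsilon))\bigr)\qquad(s\in\Sigma)
\]
are Riesz pseudonorms. Let $\tau$ be the topology they generate. If $x\neq0$, then $\theta_s(b(x,\varepsilon))>0$ for some $\varepsilon$ and $s$, and then $\rho_s(x)>0$. So $\tau$ is Hausdorff. As $\theta_s$ is exhaustive, $\rho_s$ is non-zero on only countably many members of a disjoint set. Hence disjoint sets have cardinality at most $|\Sigma|=|K|$. If $\fA=\{0,1\}$, the homomorphism $b\mapsto b_s$ is a point $q_s$ of $Q$, and $\rho_s(x)=\min\{|x(q_s)|,\theta(1)\}$. In this case $\tau$ is locally convex.

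For $v\in\Sigma$, let $e^v_s=1$ if $s$ extends or equals $v$, and $e^v_s=0$ otherwise. If $e^v_s=1$, then $e^v_{s\xi}=1$ for all $\xi$. If $e^v_s=0$, then $e^v_{s\xi}=1$ for at most one $\xi$. So $e^v\in\fB$. Consider the increasing net
\[
x_F=\sup_{v\in F}|v|\,e^v\qquad(F\subseteq\Sigma\text{ finite and non-empty}).
\]
If $\varepsilon>|s|$, then $b(x_F,\varepsilon)\le\sup\{e^v:v\in F,\ |v|>|s|\}$, and the $s$-coordinate of this element is $0$. Thus $\rho_s(\lambda x_F)\le\lambda|s|$ for all $F$ and all $\lambda>0$. So the net is $\tau$-bounded.

On the other hand, $\sup_{|v|=n}e^v=1$ in $\fB$ for each $n$. Indeed, an upper bound $b\in\fB$ has $b_s=1$ for $|s|\ge n$, and then for all $s$, because $b=\Pi^nb$. An upper bound of $(x_F)$ in $X$ would therefore dominate $n\one$ for every $n$, which is impossible.
\end{proof}

\begin{proposition}\label{pi}
If $K$ is submeasurable, then there are $\fA$, $\theta$ and $\pi$ as in Proposition~\ref{tree}. If $K$ is measurable, one can take $\fA=\{0,1\}$.
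\end{proposition}

\begin{proof}
In the measurable case, let $\pi$ be the limit along a countably complete non-principal ultrafilter.

In general, take a Maharam submeasure $\nu$ on $\mathcal P(K)$ that vanishes on singletons and has $\nu(K)=16$. Let $\theta$ be given by Theorem~\ref{product}, and let $\fA$ be the completion of $\cC/\{\theta=0\}$ for the metric $\theta(E\triangle E')$. Since $\theta$ is exhaustive, $\fA$ is a complete Boolean algebra, and $\theta$ extends to a strictly positive Maharam submeasure on it \cite[393E, 393H]{F3}. We have $\fA\ne\{0\}$ because $\theta(1)=16$. Write $E^\bullet\in\fA$ for the class of $E\in\cC$.

Define a submeasure on $\fA^K$ by
\[
\psi(c)=\inf_{Z\subseteq K}\Bigl(\nu(Z)+40\sup_{\xi\notin Z}\theta(c_\xi)\Bigr),
\]
with $\sup\emptyset=0$. It is Maharam: if $c^i\downarrow0$ and $\varepsilon>0$, then $\{\xi:\theta(c^i_\xi)>\varepsilon\}\downarrow\emptyset$. The map $h(E)=((E/\xi)^\bullet)_{\xi\in K}$ is a Boolean homomorphism from $\cC$ to $\fA^K$. By Theorem~\ref{product}(ii) and (iii),
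\begin{equation}\label{lipschitz}
\theta(E)\le\psi(h(E)).
\end{equation}
The range of $h$ is $\psi$-dense. Indeed, given $c$ and $\varepsilon>0$, choose $E_\xi\in\cC_{r(\xi)}$ with $\theta(E_\xi^\bullet\triangle c_\xi)\le\varepsilon$. Then choose $N$ with $\nu(\{\xi:r(\xi)>N\})\le\varepsilon$. The set $E=\bigcup_{r(\xi)\le N}\{\xi\}\times E_\xi$ lies in $\cC_{N+1}$, and $\psi(h(E)\triangle c)\le41\varepsilon$.

By \eqref{lipschitz}, the map $h(E)\mapsto E^\bullet$ is well defined. It extends by continuity to a Boolean homomorphism $\pi\colon\fA^K\to\fA$ with $\theta(\pi c)\le\psi(c)$. Since $\psi$ is Maharam and $\theta$ is strictly positive, $\pi$ preserves countable suprema. If $c$ is supported on $\{\xi\}$, then $\psi(c)\le\nu(\{\xi\})=0$, so $\pi c=0$.
\end{proof}

We can now answer Question~\ref{main question}, one cardinal at a time.

\begin{theorem}\label{exact}
Let $\kappa$ be an infinite cardinal. Consider the Hausdorff locally solid vector lattices whose disjoint subsets have cardinality at most $\kappa$. TFAE:
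\begin{enumerate}
\item $\kappa$ is not submeasurable;
\item Each of them is boundedly $uo$-complete iff it is Levi;
\item Each of them that is universally complete is Levi.
\end{enumerate}
For the class of locally convex-solid ones, \textup{(ii)} and \textup{(iii)} are each equivalent to $\kappa$ not being measurable.
\end{theorem}

\begin{proof}
In both cases, (i)$\Rightarrow$(ii) is Theorem~\ref{nets}, (ii)$\Rightarrow$(iii) follows from (F1), and (iii)$\Rightarrow$(i) follows from Propositions~\ref{tree} and~\ref{pi}.
\end{proof}

\begin{corollary}
Question~\ref{main question} has a positive answer iff there is no submeasurable cardinal. Its restriction to locally convex-solid topologies has a positive answer iff there is no measurable cardinal.
\end{corollary}

\begin{remark}
The null sets of a Maharam submeasure on $\mathcal P(K)$ form an $\omega_1$-saturated $\sigma$-ideal. By \cite{So}, a submeasurable cardinal therefore yields an inner model with a measurable cardinal. So the answer to Question~\ref{main question} is positive if $V=L$, while a negative answer is equiconsistent with the existence of a measurable cardinal. We do not decide whether the existence of a submeasurable cardinal implies that of a real-valued measurable one; Section~\ref{products} makes this unnecessary.
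\end{remark}

\section{Sequential completeness of minimal topologies}

A Hausdorff locally solid topology is \term{minimal} if no strictly coarser locally solid topology is Hausdorff. By \cite[Theorem 6.4]{T2}, this holds iff $uo$-null nets are topologically null; in particular, minimal topologies are Lebesgue. A minimal topology is complete iff the lattice is universally complete \cite{T}. The sequential analogue leads to the following problems from \cite[Section 3]{T}, of which the third is \cite[Open Problem 4.2]{AB78}.

\begin{question}\label{three}
\leavevmode
\begin{enumerate}
\item Is a minimal topology on a universally $\sigma$-complete vector lattice sequentially complete?
\item Does a Hausdorff Lebesgue topology on a $\sigma$-order complete vector lattice have sequentially complete order intervals?
\item Is the same true of Hausdorff $\sigma$-Fatou topologies?
\end{enumerate}
\end{question}

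Let $f_n$ be the coordinate functions on $\{0,1\}^\N$. Let $\mathcal M$ be the set of Borel probability measures $\mu$ on $\{0,1\}^\N$ for which $(f_n)$ converges in $\mu$-measure to a constant $c(\mu)\in\{0,1\}$. We need the following result.

\begin{theorem}[Blackwell \cite{Bl}]\label{blackwell}
There is no Borel function $g$ on $\{0,1\}^\N$ such that $g=c(\mu)$ $\mu$-almost everywhere for every $\mu\in\mathcal M$.
\end{theorem}

\begin{theorem}\label{minimal}
There is a universally $\sigma$-complete vector lattice with a minimal topology and an order interval that is not sequentially complete. All three parts of Question~\ref{three} have negative answers, and \textup{(ii)} and \textup{(iii)} fail even for locally convex-solid topologies.
\end{theorem}

\begin{proof}
Let $Z=\prod_{(\mu,\alpha)\in\mathcal M\times\omega_1}L_0(\mu)$, with the product of the topologies of convergence in measure. This lattice is universally complete, the topology is Hausdorff and locally solid, and $uo$-null nets in $Z$ are topologically null. Say that a real Borel function $g$ \emph{represents} $z\in Z$ if $z_{\mu,\alpha}=g$ $\mu$-a.e.\ for all but countably many pairs $(\mu,\alpha)$. Let $X$ be the sublattice of all $z$ that have a representative, and give it the induced topology $\tau$.

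The lattice $X$ contains every element of countable support, so it is order dense in $Z$. By (F1), $uo$-null nets in $X$ are $\tau$-null. Hence $\tau$ is minimal.

Suppose that a sequence in $X$, with representatives $g_k$, has supremum $z$ in $Z$. The function equal to $\sup_kg_k$ where this is finite, and to $0$ elsewhere, represents $z$. So $z\in X$. Since $Z$ is universally complete, $X$ is universally $\sigma$-complete.

Regard $f_n$ as the element of $[0,\one]\subseteq X$ whose coordinates all equal $f_n$. In $Z$, the sequence $(f_n)$ converges to the element $z$ with $z_{\mu,\alpha}=c(\mu)\one$. So it is $\tau$-Cauchy. Suppose that some $g$ represents $z$. For each $\mu\in\mathcal M$, one of the uncountably many pairs $(\mu,\alpha)$ is not exceptional, so $g=c(\mu)$ $\mu$-a.e. This contradicts Theorem~\ref{blackwell}. Hence $z\notin X$, and $(f_n)$ has no limit in $X$.

As Lebesgue topologies are $\sigma$-Fatou, this answers all three questions. Finally, consider the ideal of $X$ generated by $\one$, which is $\sigma$-order complete. The seminorms $x\mapsto\int|x_{\mu,\alpha}|\,d\mu$ define on it a Hausdorff locally convex-solid Lebesgue topology. For this topology too, $(f_n)$ is Cauchy and has no limit.
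\end{proof}

\end{document}
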